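\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\s}{\widehat{s}}
\newcommand{\TO}{|\Omega||T|}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title{The Exact Sample Complexity of Compressive Matched Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compressive matched filter estimates the delay of a known pulse from noisy samples of its spectrum at random frequencies. Eftekhari, Romberg, and Wakin showed that, for pulses with a well-spread spectrum, it suffices to take a number of samples logarithmic in the time-bandwidth product. We determine the required number up to an additive constant, for every pulse of finite energy and every noise level. If $L$ is the logarithm of the time-bandwidth product and $\delta$ is the failure probability, this number is
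\[
L/I+\sqrt{VL/I^3}\,Q^{-1}(\delta)+O(1)
\]
for real amplitudes, with an extra $(\log L)/(2I)$ for complex amplitudes. Here $I$ and $V$ are the mutual information and dispersion of a Gaussian phase channel. No other estimator saves more than $O(1)$ samples. We also prove finite-sample results with universal constants: a bound that strengthens the earlier guarantee, and optimality of the filter up to a constant factor whenever the tolerance is at most a constant multiple of the inverse bandwidth. An example shows that this restriction on the tolerance cannot be dropped.
\end{abstract}

\section{Introduction}

\subsection{Random Sampling and Compressive Inference}

A receiver that needs one parameter of a wideband signal can often find it from far fewer measurements than the Nyquist rate would produce. Most guarantees of this kind show that random measurements nearly preserve the geometry of a signal family. Such arguments give sufficient conditions, up to constant factors. They do not say how many measurements are necessary, or whether a better estimator could use fewer. In this paper we answer both questions for the estimation of a delay.

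\subsection{Delay Estimation from Random Frequency Samples}

\subsubsection{The Known Guarantee}

A template $s_0$ arrives with unknown amplitude $A$ and unknown delay $\tau_0$ in an interval $T$. Its spectrum is observed in Gaussian noise at $m$ random frequencies in a band $\Omega$. The compressive matched filter correlates these samples with every shift of the template and reports the best shift.

Suppose that the normalized autocorrelation of the template has magnitude at most $\alpha_1<1$ outside $[-\alpha,\alpha]$. The main result of Eftekhari, Romberg, and Wakin \cite[Corollary 6]{ERW} is that the filter finds $\tau_0$ to within $\alpha$, with probability $1-2\delta$, once
\begin{equation}\label{eq:old}
m\gtrsim \frac{\log(\TO/\delta)}{(1-\alpha_1)^2}\left(\frac1{\bar\rho}+\mu_1^2\right)
+\frac{\mu_2\sqrt{\log(4/\delta)\log(\TO/\delta)}}{1-\alpha_1}
\end{equation}
and $m\gtrsim\mu_2\log(1/\delta)$. Here $\bar\rho$ is the mean signal-to-noise ratio (SNR) of a sample, and $\mu_1,\mu_2\ge1$ measure how concentrated the spectrum is. This condition cannot be met if the spectrum is unbounded, and it stops improving once $\bar\rho$ exceeds one.

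\subsubsection{Summary of Main Results}

We work with the likelihood directly, without asking that the empirical autocorrelation be close to its mean.

Theorem~\ref{thm:finite} bounds the failure probability from both sides in terms of a single exponent. Its Corollary~\ref{cor:old} removes the second term of \eqref{eq:old} and the side condition, and improves the dependence on $1-\alpha_1$. Theorem~\ref{thm:opt} shows that the filter needs at most a universal constant times as many samples as the best estimator, for every template and noise level, when $\alpha|\Omega|=O(1)$. Proposition~\ref{prop:counter} shows that this is false for unrestricted $\alpha$.

The central result is Theorem~\ref{thm:sharp}. For any fixed template it gives the failure probability of the filter, and that of the best estimator, with error $O(m^{-1/2})$ uniformly in $T$. Corollary~\ref{cor:sharp} converts this into the required number of samples, with error $O(1)$.

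\subsubsection{Time and Frequency Interchanged}

All results apply equally to estimating a carrier frequency from random time samples. Section~\ref{sec:tone} treats a pure tone. There the sample complexity has order $1+\log(\TO/\delta)/\log(1+\mathrm{SNR})$, and adaptive sampling improves neither of the two leading terms of its expansion. Proofs are given in Section~\ref{sec:theory} and the appendices.

\subsection{Related Work}

The closest work is \cite{ERW}, whose model and estimator we keep. Mantzel and Romberg \cite{MR} treat continuous families of subspaces under Gaussian projections. Ramasamy, Venkateswaran, and Madhow \cite{RVM} show that logarithmically many random projections preserve the geometry of a sinusoid, and they predict the estimation threshold from the Ziv--Zakai bound. Pakrooh, Scharf, and Pezeshki \cite{PSP} study that threshold through subspace swaps. Sparse Fourier algorithms such as \cite{PS} give order-of-magnitude guarantees for designed samples and arbitrary noise. We know of no earlier result that identifies the leading constant for random frequency samples.

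The view of delay estimation as channel decoding is classical when the whole waveform is observed; see \cite[Chap.~8]{WJ} and Merhav \cite{Mer}. The phase channel was studied by Wyner \cite{Wy}. Our proof of Theorem~\ref{thm:sharp} adapts the information-density arguments of finite-blocklength coding, as developed by Polyanskiy, Poor, and Verd\'u \cite{PPV}. Zhou and Hero \cite{ZH} used those arguments to obtain second-order limits for noisy search with freely designed queries. In our problem the codewords are prescribed, dependent, and indexed by a continuum, and the decoder is fixed in advance. Theorem~\ref{thm:opt} is in the spirit of the local entropy theory of Le Cam and Birg\'e \cite{Bi}. Lemma~\ref{lem:avg} uses the leverage-score pigeonhole familiar from regression, and Proposition~\ref{prop:counter} is an instance of the Neyman--Scott effect of many nuisance parameters \cite{NS}.

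\section{Analytical Framework and Main Results}

\subsection{Problem Statement}

\subsubsection{Signal Model and Observations}

Let $\Omega=[-\omega_{\max},\omega_{\max}]$, and let $T$ be a compact interval with $\TO\ge3$. Let $s_0\in L^2(\R)$, and assume that the restriction $\s$ of its Fourier transform to $\Omega$ is not zero almost everywhere. We observe independent uniform frequencies $\omega_1,\dots,\omega_m\in\Omega$ and the values
\[
y_k=Ae^{-\ii\omega_k\tau_0}\s(\omega_k)+n_k,\qquad k=1,\dots,m.
\]
The $n_k$ are independent circular complex Gaussians of variance $\sigma^2>0$. Write $A=|A|e^{\ii\phi_0}\ne0$ with $\phi_0\in\Phi$. In the \emph{real case}, $\Phi=\{0,\pi\}$ and we put $D=1$. In the \emph{complex case}, $\Phi=\R/2\pi\mathbb Z$ and $D=2$. Define
\[
\rho(\omega)=|A|^2|\s(\omega)|^2/\sigma^2,\qquad \bar\rho=\E\rho(\omega)\in(0,\infty),\qquad L=\log(\TO),
\]
where $\omega$ is uniform on $\Omega$.

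\subsubsection{Estimators and Sample Complexity}

The compressive matched filter maximizes over $\tau\in T$ the modulus of $\sum_k y_k\overline{\s(\omega_k)}e^{\ii\omega_k\tau}$ in the complex case, and the modulus of its real part in the real case. It uses neither $|A|$ nor $\sigma$.

Fix a tolerance $0<\alpha\le|T|$. An estimate \emph{fails} if it is farther than $\alpha$ from $\tau_0$; the filter fails if any of its maximizers does. Let $p_{\MF}(m)$ be the failure probability of the filter, in the worst case over $(\phi_0,\tau_0)\in\Phi\times T$. Let $p_*(m)$ be the infimum of the same quantity over all estimators, including randomized ones that know $|A|$ and $\sigma$.

Let $m_*(\delta)$ be the least $m$ for which some estimator has worst-case failure probability at most $\delta$. Let $m_{\MF}(\delta)$ be the least $m$ such that $p_{\MF}(m')\le\delta$ for all $m'\ge m$. Thus $p_*\le p_{\MF}$ and $m_*\le m_{\MF}$. The letters $c,C$ denote positive constants that may change from line to line. They are universal unless stated otherwise.

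\subsection{Finite-Sample Analysis}

For an offset $g=(\phi,t)$ in the group $G=\Phi\times\R$, define the Bhattacharyya exponent
\[
\beta(g)=-\log\E\exp\left(-\rho(\omega)\sin^2\frac{\phi-\omega t}{2}\right).
\]
Let $F=\{(\phi,t)\in G:\alpha\le|t|\le|T|\}$, and put $\beta_\alpha=\min_{g\in F}\beta(g)$. The following is proved in Section~\ref{sec:finite}.

\begin{thm}\label{thm:finite}
For $m\ge3$,
\[
p_{\MF}(m)\le C\TO\,e^{-cm\beta_\alpha}.
\]
If $\alpha\le|T|/6$, then $p_*(m)\ge\frac14e^{-18m\beta_\alpha}$ for every $m$.
\end{thm}

To compare this with \eqref{eq:old}, let $R_{ss}(t)=\frac1{2\pi}\int_\Omega|\s(\omega)|^2e^{\ii\omega t}d\omega$. The parameters of \cite{ERW} are $\mu_1^2=\E\rho^2/\bar\rho^2$ and $\mu_2=\|\rho\|_\infty/\bar\rho$. We allow them to be infinite.

\begin{corl}\label{cor:old}
Suppose that $|R_{ss}(t)|\le\alpha_1R_{ss}(0)$ for $|t|>\alpha$, with $\alpha_1\in[0,1)$. Then $p_{\MF}(m)\le\delta$ whenever
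\[
m\ge C\log(\TO/\delta)\left[\frac1{(1-\alpha_1)\bar\rho}+\min\left(\frac{\mu_1^2}{(1-\alpha_1)^2},\frac{\mu_2}{1-\alpha_1}\right)\right].
\]
\end{corl}

\begin{proof}
Fix $g\in F$ and put $u=\rho(\omega)\sin^2((\phi-\omega t)/2)$. Then $\E u\ge(1-\alpha_1)\bar\rho/2$ and $\E u^2\le\min(\mu_1^2\bar\rho^2,\mu_2\bar\rho\,\E u)$. By Cauchy--Schwarz,
\[
\beta(g)\ge\E(1-e^{-u})\ge\E\frac u{1+u}\ge\frac{(\E u)^2}{\E u+\E u^2}.
\]
So $1/\beta_\alpha$ is at most four times the bracket, and Theorem~\ref{thm:finite} applies.
\end{proof}

Up to the universal constant, this condition is implied by \eqref{eq:old}.

\subsection{Optimality for Every Template}

The two bounds in Theorem~\ref{thm:finite} differ by the factor $\TO$, which overcounts the plausible delays for some templates. The next theorem, also proved in Section~\ref{sec:finite}, avoids this loss by comparing the filter directly with the best estimator.

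\begin{thm}\label{thm:opt}
If $\alpha\le|T|/6$ and $0<\delta\le1/8$, then
\[
m_*(\delta)\le m_{\MF}(\delta)\le C\left(1+\frac{\log(1+\alpha|\Omega|)}{\log(1/\delta)}\right)m_*(\delta).
\]
\end{thm}

The interval, tolerance, and confidence are the same on both sides, and $C$ depends on neither the template nor the noise. The dependence on $\alpha|\Omega|$ cannot be removed altogether, as we show in Appendix~\ref{app:counter}. We do not know whether its logarithmic form is sharp.

\begin{prop}\label{prop:counter}
For every positive integer $K$ there is an instance of the complex case with $\alpha\le|T|/6$ and $m_{\MF}(1/8)>K\,m_*(1/8)$.
\end{prop}

\subsection{The Exact Threshold}

Let $w$ be a circular complex Gaussian of variance one, let $I_0$ be the modified Bessel function, and set
\[
\imath_r=2\sqrt r\,\re(\sqrt r+w)-\log I_0\big(2\sqrt r\,|\sqrt r+w|\big),\qquad J(r)=\E\imath_r.
\]
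The number $J(r)$ is the mutual information between a uniform phase $\theta$ and $\sqrt re^{\ii\theta}+w$. It is asymptotic to $r$ as $r\to0$ and to $\frac12\log r$ as $r\to\infty$ \cite{Wy}. With $\omega$ independent of $w$, define
\[
I=\E\imath_{\rho(\omega)}=\frac1{|\Omega|}\int_\Omega J(\rho(\omega))\,d\omega,\qquad V=\operatorname{Var}\imath_{\rho(\omega)}.
\]
Both are positive and finite (Lemma~\ref{lem:basic}). Let $Q$ be the standard Gaussian tail function. The following is proved in Section~\ref{sec:sharp}.

\begin{thm}\label{thm:sharp}
There is a constant $C$, depending only on $\Omega$, $\rho$, and $\alpha$, such that for all $m\ge1$ and all $T$, both $p=p_{\MF}(m)$ and $p=p_*(m)$ satisfy
\[
\left|\,p-Q\left(\frac{mI-\log(\TO)-\frac{D-1}2\log m}{\sqrt{mV}}\right)\right|\le\frac C{\sqrt m}.
\]
\end{thm}

No condition is placed on the sidelobes or the concentration of the template.

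\begin{corl}\label{cor:sharp}
Fix $\Omega$, $\rho$, $\alpha$, and $\delta\in(0,1)$. As $|T|\to\infty$, both $m_{\MF}(\delta)$ and $m_*(\delta)$ equal
\begin{equation}\label{eq:exact}
\frac LI+\sqrt{\frac{VL}{I^3}}\;Q^{-1}(\delta)+\frac{D-1}{2I}\log L+O(1).
\end{equation}
\end{corl}

\begin{proof}
Put $u(m)=mI-L-\frac{D-1}2\log m-\sqrt{mV}Q^{-1}(\delta)$. By Theorem~\ref{thm:sharp} there is a constant $C'$ such that, for large $m$, $u(m)\ge C'$ implies $p_{\MF}(m)\le\delta$, and $u(m)\le-C'$ implies $p_*(m)>\delta$. The sum $m_0$ of the first three terms in \eqref{eq:exact} satisfies $u(m_0)=O(1)$, and $u'(m)\ge I/2$ for large $m$. Since $p_*$ is nonincreasing, the claim follows.
\end{proof}

\subsection{Example: A Gaussian Pulse}

Consider the real Gaussian pulse of width $a$ from \cite[Section 2.3]{ERW}, with $T=[0,1]$, $\Omega=[-3/a,3/a]$, and $\alpha=3a$. Then $\rho(\omega)=\rho_0e^{-a^2\omega^2}$. After rescaling time, letting $a\to0$ with $\rho_0$ fixed is the limit in Corollary~\ref{cor:sharp}. Hence
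\[
m_{\MF}(1/2)=\frac{3\log(6/a)}{\int_0^3J(\rho_0e^{-u^2})\,du}+O(1),
\]
and no estimator saves more than a bounded number of samples.

\section{Pure Tone Estimation}\label{sec:tone}

Suppose that we observe $Ae^{\ii\omega_0t_k}+n_k$ at independent uniform times $t_k\in T=[-t_{\max},t_{\max}]$, and wish to find $\omega_0\in\Omega$ to within $2\pi/|T|$. With time and frequency interchanged, this is the complex case with the constant SNR $\rho=|A|^2/\sigma^2$.

\begin{corl}\label{cor:tone}
\emph{(i)} For all $\rho>0$, $\TO\ge100$, and $\delta\le1/8$, both $m_{\MF}(\delta)$ and $m_*(\delta)$ are within universal constant factors of
\[
1+\frac{\log(\TO/\delta)}{\log(1+\rho)}.
\]
\emph{(ii)} For fixed $\rho$ and $\delta\in(0,1)$, as $\TO\to\infty$, both are given by \eqref{eq:exact} with $I=J(\rho)$ and $D=2$. No scheme with a fixed number of samples saves more than $I^{-1}\log L+O(1)$ of them, even if it chooses the sampling times adaptively.
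\end{corl}

\begin{proof}
For an offset in $F$, the phase in the definition of $\beta$ is uniform on an interval of length at least $2\pi$. Modulo $2\pi$, its density is within a factor of two of uniform. Hence $e^{-\beta(g)}\asymp(1+\rho)^{-1/2}$ and $1-e^{-\beta(g)}\asymp\min(\rho,1)$, so $\beta_\alpha\asymp\log(1+\rho)$. Theorem~\ref{thm:finite} gives the upper bound in (i), and also $m_*\ge c\log(1/\delta)/\log(1+\rho)$.

Next, place $N\ge\max(7,\TO/5\pi)$ candidate frequencies $5\pi/|T|$ apart. A sample carries at most $\log(1+\rho)$ nats, the capacity of the Gaussian channel. Fano's inequality gives $m_*\log(1+\rho)\ge\frac78\log N-\log2\ge cL$. This proves (i).

The first claim of (ii) is Corollary~\ref{cor:sharp}. The second follows from \eqref{eq:adaptive} below by the same inversion.
\end{proof}

\section{Theory}\label{sec:theory}

We use the following standard facts.
\begin{itemize}
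\item \emph{Gaussian processes} \cite[Chap.~2]{AT}. Let $X,Y$ be centered continuous Gaussian processes on a compact set. If $\E(X_g-X_{g'})^2\le\E(Y_g-Y_{g'})^2$ for all $g,g'$, then $\E\sup X\le\E\sup Y$ (Sudakov--Fernique). If all $\E X_g^2\le v$, then $P\{\sup X\ge\E\sup X+u\}\le e^{-u^2/2v}$ for $u\ge0$ (Borell--TIS).
\item \emph{Testing} \cite[Chap.~2]{Ts}. The two error probabilities of a test between densities $p,q$ sum to at least $\frac12(\int\sqrt{pq})^2$ (Le Cam). A uniform choice among $N$ hypotheses, having mutual information $\mathcal I$ with the data, is misidentified with probability at least $1-(\mathcal I+\log2)/\log N$ (Fano). Here $\mathcal I$ is at most the largest Kullback--Leibler divergence of a hypothesis from any fixed law.
\item \emph{Berry--Esseen} \cite[Chap.~XVI]{Fe}. The standardized sum of $n$ i.i.d.\ nonconstant variables with finite third absolute moment has a distribution function within $O(n^{-1/2})$ of the Gaussian one.
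\end{itemize}

\subsection{Proofs of Theorems~\ref{thm:finite} and~\ref{thm:opt} (Finite-Sample Analysis)}\label{sec:finite}

\subsubsection{Setup}

Rescale time so that $\Omega=[-1,1]$. Put $a_k=\sqrt{\rho(\omega_k)}$, $\chi_k(\phi,t)=e^{\ii(\phi-\omega_kt)}$, and $g_0=(\phi_0,\tau_0)$. Dividing $y_k$ by $\sigma e^{\ii\arg\s(\omega_k)}$ gives
\[
z_k=a_k\chi_k(g_0)+w_k,
\]
with independent circular Gaussians $w_k$ of variance one. Write $P_{g_0}$ for the joint law of the frequencies and the $z_k$. The filter returns the delay coordinate of a maximizer over $\Phi\times T$ of
\[
\ell(g)=2\re\sum_ka_kz_k\overline{\chi_k(g)}.
\]
If it fails, then $\ell(g_0+g)\ge\ell(g_0)$ for some $g\in F$. The law of $\ell(g_0+\cdot)$ does not depend on $g_0$, so
\begin{equation}\label{eq:reduce}
p_{\MF}(m)\le P_0\Big\{\max_F\ell\ge\ell(0)\Big\}.
\end{equation}

Define $d(g)^2=\sum_ka_k^2|1-\chi_k(g)|^2$. The function $d$ is even and subadditive. Under $P_0$, given the frequencies,
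\[
\ell(g)-\ell(0)=-d(g)^2+Z(g),
\]
where $Z$ is centered Gaussian with $Z(0)=0$ and $\E(Z(g)-Z(g'))^2=2d(g-g')^2$. Since $|1-e^{\ii\theta}|^2=4\sin^2(\theta/2)$,
\begin{equation}\label{eq:bhatt}
\E_0e^{(\ell(g)-\ell(0))/2}=\E e^{-d(g)^2/4}=e^{-m\beta(g)}.
\end{equation}
This is also the Bhattacharyya coefficient of $P_{g'}$ and $P_{g'+g}$, for any $g'$. Given the frequencies, the Kullback--Leibler divergence between these laws is $d(g)^2$.

\subsubsection{Cells}

A \emph{cell} is a nonempty compact set $W\subset G$ whose phases lie in an arc of length one and whose delays lie in an interval of length one. We identify it with a subset of a unit square in $\R^2$. Put $d(W)=\min_Wd$ and $\beta(W)=\min_W\beta$.

If $h=(\phi,t)$ is the difference of two points of a cell, then $|\phi-\omega_kt|\le2$. Therefore
\begin{equation}\label{eq:quad}
\tfrac12h^{\top}Hh\le d(h)^2\le h^{\top}Hh,\qquad H=\sum_ka_k^2(1,-\omega_k)^{\top}(1,-\omega_k).
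\end{equation}
Thus a cell is two-dimensional in the metric $d$, however large the SNR. The next two lemmas, proved in Appendix~\ref{app:cells}, use this to handle first the noise and then the frequencies.

\begin{lem}\label{lem:cond}
For every cell $W$, conditionally on the frequencies, $P_0\{\max_W\ell\ge\ell(0)\}\le Ce^{-d(W)^2/64}$.
\end{lem}

\begin{lem}\label{lem:avg}
For every cell $W$ and $m\ge3$, $\E e^{-d(W)^2/64}\le3e^{-cm\beta(W)}$.
\end{lem}

Fix a covering $\mathcal W$ of $F$ by cells contained in $F$, such that any unit interval of delays meets at most $C$ of them. It has at most $C|T|$ members.

\subsubsection{Completing the Proof of Theorem~\ref{thm:finite}}

The upper bound follows from \eqref{eq:reduce} by summing the two lemmas over $\mathcal W$.

If $g=(\phi,t)$ with $2\alpha<|t|\le|T|$, then two points of $\Phi\times T$ differ by $g$, and a successful estimate distinguishes them. Le Cam's inequality gives $p_*(m)\ge\frac14e^{-2m\beta(g)}$. Apply this to a minimizer $g$ of $\beta$ on $F$ if $|t|>2\alpha$, and to $3g$ otherwise. The latter is allowed because $3\alpha\le3|t|\le6\alpha\le|T|$. Finally, $\beta(3g)\le9\beta(g)$, by $\sin^23x\le9\sin^2x$ and Jensen's inequality. \qed

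\subsubsection{Completing the Proof of Theorem~\ref{thm:opt}}

Let $m=m_*(\delta)$. The median of 17 independent runs of an estimator attaining $m$ fails with probability at most $2^{17}\delta^9\le\delta/100$. Call a batch of $17m$ frequencies \emph{good} if, conditionally on it and with $g_0$ uniform on $\Phi\times T$, the median estimator fails with probability at most $1/4$. By Markov's inequality, a batch is bad with probability at most $\delta/25$.

We claim that, with $d$ computed from a good batch,
\begin{equation}\label{eq:count}
\mathcal N(r):=\#\{W\in\mathcal W:d(W)\le r\}\le C(1+\alpha)e^{2r^2}.
\end{equation}
Pick a point with $d\le r$ in each cell counted. A quarter of these points have delays in one interval of length $|T|/2$. From them select $g_1,\dots,g_N$, with $N\ge c\mathcal N(r)/(1+\alpha)$, whose delays are pairwise more than $2\alpha$ apart.

Let $u$ be uniform on the product of $\Phi$ and an interval of length $|T|/2$, placed so that every $u+g_i$ lies in $\Phi\times T$. The density of $u+g_i$ is at most twice the uniform density on $\Phi\times T$. Hence for some value of $u$ the estimator identifies a uniform member of $\{u+g_i\}$ with probability at least $1/2$. Each hypothesis has divergence at most $r^2$ from the law with parameter $u$. Fano's inequality gives $N\le4e^{2r^2}$, which proves \eqref{eq:count}. It follows that a good batch satisfies
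\begin{equation}\label{eq:list}
\sum_{W\in\mathcal W}e^{-3d(W)^2}\le C(1+\alpha).
\end{equation}

Now run the filter on 384 such batches and $m'\ge3$ further samples. Let $d_j$ and $d'$ be the corresponding versions of $d$. By Markov's inequality, at least 192 batches are good, except with probability $2\delta/25$. For 192 good batches, the arithmetic--geometric mean inequality and \eqref{eq:list} give
\[
\sum_W\exp\Big(-\frac1{64}\sum_jd_j(W)^2\Big)\le\frac1{192}\sum_j\sum_We^{-3d_j(W)^2}\le C(1+\alpha).
\]
For the full sample, $d(W)^2\ge\sum_jd_j(W)^2+d'(W)^2$. Apply Lemma~\ref{lem:cond} to the full sample, and then Lemma~\ref{lem:avg} to the independent last $m'$ frequencies. The failure probability is at most
\[
2\delta/25+C(1+\alpha)e^{-cm'\beta_\alpha}.
\]
The lower bound in Theorem~\ref{thm:finite} gives $18m\beta_\alpha\ge\log(1/4\delta)\ge\frac13\log(1/\delta)$. So the last display is at most $\delta$ for all $m'\ge Cm(1+\log(1+\alpha)/\log(1/\delta))$. \qed

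\subsection{Proof of Theorem~\ref{thm:sharp} (Exact Threshold)}\label{sec:sharp}

\subsubsection{Setup}

In this subsection and Appendices~\ref{app:basic} and~\ref{app:tilt}, constants may depend on $\rho$ and $\alpha$, but not on $m$ or $T$. We may assume $m\ge6$. Give $G$ the product $dg$ of uniform probability on $\Phi$ and Lebesgue measure, and put $|g|=\operatorname{dist}(\phi,2\pi\mathbb Z)+|t|$. Define
\[
x_k=2a_k|z_k|,\qquad i_k(g)=2a_k\re\big(z_k\overline{\chi_k(g)}\big)-\log I_0(x_k),\qquad i(g)=\sum_ki_k(g).
\]
Let $\bar P$ be the law obtained by replacing the $\chi_k(g_0)$ with independent uniform phases. Then $dP_g/d\bar P=e^{i(g)}$, and $i(g)-i(0)=\ell(g)-\ell(0)$. Under $P_g$, the $i_k(g)$ are independent copies of $\imath_{\rho(\omega)}$. Also $\E x_k\le2\bar\rho+1$. The following is proved in Appendix~\ref{app:basic}.

\begin{lem}\label{lem:basic}
We have $I>0$, $V>0$, and $\E|\imath_{\rho(\omega)}|^3<\infty$. Moreover, $\beta(g)\ge c\min(1,|g|^2)$ for all $g\in G$.
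\end{lem}

In particular, Berry--Esseen gives
\begin{equation}\label{eq:conc}
\sup_uP_0\Big\{\sum_{k\le n}i_k(0)\in[u,u+1]\Big\}\le\frac C{\sqrt n}.
\end{equation}
Put $\gamma=L+\frac{D-1}2\log m$. By Berry--Esseen again, it suffices to prove
\begin{equation}\label{eq:goal}
P_0\{i(0)<\gamma\}-\frac C{\sqrt m}\le p_*(m),\qquad p_{\MF}(m)\le P_0\{i(0)<\gamma\}+\frac C{\sqrt m}.
\end{equation}

For independent random codewords, one would have $\E_0e^{i_1(g)}=1$ at a wrong codeword. We measure the departure from this by
\[
\kappa(g)=\E_0e^{i_1(g)}-1.
\]
Let $\widetilde P_g$ have density $e^{i(g)}/(1+\kappa(g))^m$ with respect to $P_0$. The samples remain i.i.d.\ under $\widetilde P_g$. The next lemma is proved in Appendix~\ref{app:tilt}.

\begin{lem}\label{lem:tilt}
\emph{(a)} The function $\kappa$ is finite, and $\int_G\kappa(g)^2\,dg\le C$.

\emph{(b)} Let $g=(\phi,t)$ with $|t|\ge\alpha/2$ and $\kappa(g)\le1$. Under $\widetilde P_g$, the pair $(i(0),i(g))$ lies in any given unit square with probability at most $C/m$.
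\end{lem}

\subsubsection{Upper Bound}

Work under $P_0$. Put $\Lambda=\frac1m\sum_kx_k$ and $X=i(0)-\gamma$, and define
\[
\mathcal E=\{\Lambda\le m,\ X\ge2\log(1+\Lambda)\}.
\]
Markov's inequality gives $P_0\{\Lambda>m\}\le C/m$. By symmetry among the samples,
\begin{align*}
P_0\{0\le X<2\log(1+\Lambda)\}&\le\E_0\big[(1+\Lambda)e^{-X/2}\one_{\{X\ge0\}}\big]\\
&=\E_0\big[(1+x_1)e^{-X/2}\one_{\{X\ge0\}}\big]\le C/\sqrt m.
\end{align*}
For the last step, condition on the first sample and apply \eqref{eq:conc} to the others. Thus $P_0(\mathcal E^c)\le P_0\{i(0)<\gamma\}+C/\sqrt m$. It remains to bound the event in \eqref{eq:reduce} on $\mathcal E$.

We first replace the maximum by an integral. For $g^*\in G$ and $h=(\phi,t)\in G$,
\[
\big|\ell(g^*+h)+\ell(g^*-h)-2\ell(g^*)\big|\le2\sum_kx_k\big(1-\cos(\phi-\omega_kt)\big)\le m\Lambda|h|^2.
\]
Let $r=\min(1,\alpha/2)/\sqrt{m(1+\Lambda)}$. For $|h|\le r$, at least one of $\ell(g^*\pm h)$ is at least $\ell(g^*)-1$. Suppose that $g^*\in F$ and $\ell(g^*)\ge\ell(0)$. Then $i(g)\ge i(0)-1$ on half of the ball of radius $r$ around $g^*$. This ball has measure at least $cr^D\ge cm^{-D/2}/(1+\Lambda)$, and it lies in
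\[
F'=\{(\phi,t)\in G:\alpha/2\le|t|\le|T|+1\}.
\]
Consequently
\begin{equation}\label{eq:volume}
P_0\Big(\mathcal E\cap\Big\{\max_F\ell\ge\ell(0)\Big\}\Big)\le Cm^{D/2}\int_{F'}\E_0\big[(1+\Lambda)\one_{\mathcal E}\one_{\{i(g)\ge i(0)-1\}}\big]\,dg.
\end{equation}

The set where $|\kappa(g)|>1/m$ has measure at most $Cm^2$, by Lemma~\ref{lem:tilt}(a). On it, \eqref{eq:bhatt} and Lemma~\ref{lem:basic} bound the integrand by $(1+m)e^{1/2}e^{-m\beta(g)}\le Cme^{-cm}$. Its contribution is therefore $O(m^{-1/2})$.

For every other $g\in F'$ we have $(1+\kappa(g))^m\le e$. Put $Y=i(g)-\gamma$. On $\mathcal E$ we have $X\ge0$ and $1+\Lambda\le e^{X/2}$, so the integrand is at most
\[
\E_0\big[e^{X/2}\one_{\{0\le X\le Y+1\}}\big]
\le e^{1-\gamma}\,\widetilde\E_g\big[e^{X/2-Y}\one_{\{0\le X\le Y+1\}}\big]\le\frac{Ce^{-\gamma}}m.
\]
The last step sums Lemma~\ref{lem:tilt}(b) over unit squares, using $\sum_{j\ge0}\sum_{k\ge j-2}e^{j/2-k}<\infty$. Since $F'$ has measure at most $C|T|$, these $g$ contribute at most
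\[
Cm^{D/2-1}|T|e^{-\gamma}\le Cm^{-1/2}
\]
to \eqref{eq:volume}. This proves the upper bound in \eqref{eq:goal}.

\subsubsection{Lower Bound}

Let $\widehat\tau$ be any estimator, and let $g_0$ be uniform on $\Phi\times T$. We first refine $\widehat\tau$ using half of the data. Let $\ell_1$ be the version of $\ell$ formed from the first $\lfloor m/2\rfloor$ samples. Let $\widetilde g$ be a measurably chosen maximizer of $\ell_1$ on $\Phi\times[\widehat\tau-\alpha,\widehat\tau+\alpha]$. If $\widehat\tau$ succeeds, this set contains $g_0$, and hence
\[
|\widetilde g-g_0|\le\Delta:=\max\big\{|h|:h=(\phi,t)\in G,\ |t|\le2\alpha,\ \ell_1(g_0+h)\ge\ell_1(g_0)\big\}.
\]
The set $\{|t|\le2\alpha,\ |h|\ge r\}$ is a union of at most $C$ cells. Lemmas~\ref{lem:cond}, \ref{lem:avg}, and~\ref{lem:basic} give $P\{\Delta\ge r\}\le Ce^{-cm\min(1,r^2)}$. Since $\Delta\le\pi+2\alpha$, the variable $\xi=4\log(1+\sqrt m\Delta)$ satisfies $\E\xi\le C$.

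Put $f(h)=(1+\sqrt m|h|)^{-4}$, so that $\int_Gf\le Cm^{-D/2}$. Changing measure to $\bar P$, under which the data do not depend on $g_0$, gives
\[
P\big\{e^{i(g_0)}\le e^\gamma f(g_0-\widetilde g)\big\}\le\frac{e^\gamma}{|T|}\,\bar\E\int_Gf(g-\widetilde g)\,dg\le\frac C{\sqrt m}.
\]
Outside this event, success implies $i(g_0)>\gamma-\xi$. Given $g_0$, the variable $\xi$ depends only on the first $\lfloor m/2\rfloor$ samples. Applying \eqref{eq:conc} to the remaining samples,
\[
P\{\gamma-\xi<i(g_0)<\gamma\}\le C(1+\E\xi)/\sqrt m.
\]
So $\widehat\tau$ succeeds with probability at most $P_0\{i(0)\ge\gamma\}+C/\sqrt m$. This proves \eqref{eq:goal} and the theorem. \qed

\subsubsection{Adaptive Sampling}

Suppose that $\rho$ is constant and that each sampling location is chosen using the earlier observations. Let $\bar P$ run the same rule on observations with independent uniform phases. We still have $dP_g/d\bar P=e^{i(g)}$, and under $P_g$ the $i_k(g)$ are still i.i.d.\ with the same law. Put $\gamma'=L-\frac12\log m$. For uniform $g_0$, a change of measure gives
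\[
P\{\text{success},\ i(g_0)\le\gamma'\}\le2\alpha e^{\gamma'}/|T|\le C/\sqrt m.
\]
By Berry--Esseen, every adaptive scheme fails with probability at least
\begin{equation}\label{eq:adaptive}
Q\left(\frac{mI-L+\frac12\log m}{\sqrt{mV}}\right)-\frac C{\sqrt m}.
\end{equation}

\appendix

\section{Proofs of Lemmas~\ref{lem:cond} and~\ref{lem:avg}}\label{app:cells}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
We may assume $d(W)\ge24$. For $r\ge24$, let $W_r=\{g\in W:r\le d(g)\le2r\}$. By \eqref{eq:quad}, the set $H^{1/2}W_r$ has Euclidean diameter at most $4\sqrt2r$. Compare $Z$ with $\sqrt2\langle H^{1/2}g,\zeta\rangle$, where $\zeta$ is standard Gaussian in $\R^2$. Sudakov--Fernique gives $\E\max_{W_r}Z\le8r\,\E\|\zeta\|\le12r$.

On $W_r$ the variance of $Z$ is at most $8r^2$, and $\ell(g)\ge\ell(0)$ requires $Z(g)\ge r^2$. By Borell--TIS, this occurs somewhere on $W_r$ with probability at most
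\[
\exp\big(-(r^2-12r)^2/(16r^2)\big)\le e^{-r^2/64}.
\]
Sum over $r=2^jd(W)$, $j\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Keep three batches of $n=\lfloor m/3\rfloor$ samples; discarding the rest only decreases $d$. Let $d_j,H_j$ refer to batch $j$, and $d_{-j},H_{-j}$ to the other two batches together. Let $g_j$ be a minimizer of $d_{-j}$ on $W$, chosen measurably from those two batches. Let $g_*$ minimize $d$ on $W$.

With $H^+$ the pseudoinverse, $\sum_j\operatorname{tr}(H^+H_j)=\operatorname{rank}H\le2$. So some $j$ has $H_j\preceq\frac23H$, that is, $H_j\preceq2H_{-j}$. For this $j$, \eqref{eq:quad} and subadditivity give
\[
d_j(g_j-g_*)\le2d_{-j}(g_j-g_*)\le4d(W).
\]
Hence $d_j(g_j)\le5d(W)$. Each $g_j$ is independent of batch $j$, so \eqref{eq:bhatt} yields
\[
\E e^{-25d(W)^2/4}\le\sum_{j=1}^3\E e^{-d_j(g_j)^2/4}\le3e^{-n\beta(W)}.
\]
Now apply Jensen's inequality with exponent $1/400$.
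\end{proof}

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

Since $I_0(x)\ge ce^x/\sqrt{1+x}$, we have $i_1(0)\le C+\frac12\log(1+x_1)$. As $\E x_1<\infty$, the positive part of $i_1(0)$ has all moments. So does the negative part, because $\E_0e^{-i_1(0)}=1$. The variable $i_1(0)$ is the log-likelihood ratio of two distinct equivalent laws. It therefore has positive mean and is not constant.

Choose $0<r_1<r_2$ so that $\Omega_0=\{\omega:r_1\le\rho(\omega)\le r_2\}$ has probability $q>0$. Then
\[
\beta(g)\ge1-e^{-\beta(g)}\ge c\,\E\big[\one_{\Omega_0}(1-\cos(\phi-\omega t))\big].
\]
The last expectation is continuous in $g$ and positive for $g\ne0$. Its Hessian at $0$ is positive definite, because $\omega$ is not constant on $\Omega_0$. By the Riemann--Lebesgue lemma, it tends to $q$ as $|t|\to\infty$, uniformly in $\phi$. These facts give the bound on $\beta$. \qed

\section{Proof of Lemma~\ref{lem:tilt}}\label{app:tilt}

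(a) Condition on $\omega=\omega_1$ and $x=x_1$, and put $\theta=\phi-\omega t$. Under $P_0$, the angle $\psi=\arg z_1$ has density $v_x(\psi)=e^{x\cos\psi}/I_0(x)$ with respect to $d\psi/2\pi$. Also $e^{i_1(g)}=v_x(\psi-\theta)$. Since $v_x$ is real and even,
\[
\E_0\big[e^{i_1(g)}\mid\omega,x\big]=\sum_{n\in\mathbb Z}\widehat v_x(n)^2e^{\ii n\theta}.
\]
Integration by parts, Cauchy--Schwarz, and a second integration by parts give
\[
n^2\widehat v_x(n)^2\le\Big(\int|v_x'|\frac{d\psi}{2\pi}\Big)^2\le\int x^2\sin^2\psi\;v_x\frac{d\psi}{2\pi}=\int x\cos\psi\;v_x\frac{d\psi}{2\pi}\le x.
\]
Thus $b_n(\omega)=\E_0[\widehat v_x(n)^2\mid\omega]\in[0,1]$ satisfies $\E b_n^2\le\E b_n\le C/n^2$ for $n\ne0$. The series
\[
\kappa(\phi,t)=\sum_{n\ne0}e^{\ii n\phi}\,\E\big[b_n(\omega)e^{-\ii n\omega t}\big]
\]
therefore converges absolutely. By Plancherel's theorem, its $n$th term has $L^2(G)$ norm $(\pi\E b_n^2/|n|)^{1/2}\le C|n|^{-3/2}$. These norms are summable.

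(b) Take $\Omega_0$ and $q$ from Appendix~\ref{app:basic}. The probability that $|\sin(\phi-\omega t)|<\eta$ is $O(\eta(1+1/|t|))$. So we can fix $\eta>0$ such that, whenever $|t|\ge\alpha/2$, the set of $\omega\in\Omega_0$ with $|\sin\theta|\ge\eta$ has probability at least $q/2$.

For such $\omega$, consider the smooth map $z_1\mapsto(i_1(0),i_1(g))$ from $\mathbb C$ to $\R^2$. It sends $0$ to $0$, with Jacobian determinant $4a_1^2\sin\theta$ there. The parameters $(a_1,\theta)$ range over a compact set on which this determinant does not vanish. By the inverse function theorem, the map takes a subset of the unit disc diffeomorphically onto a fixed square $[-c,c]^2$, with bounded Jacobian. Because $\kappa(g)\le1$, the density of $(\omega,z_1)$ under $\widetilde P_g$ is bounded below for these $\omega$ and $|z_1|\le1$.

Hence the law of $(i_1(0),i_1(g))$ under $\widetilde P_g$ is a mixture that gives a fixed weight $p>0$ to the uniform law on $[-c,c]^2$. Except with probability $e^{-cm}$, at least $pm/2$ of the $m$ summands come from this component. Their sum has two independent coordinates. By Berry--Esseen, each lies in a given unit interval with probability at most $C/\sqrt m$. Conditioning on the other summands proves (b). \qed

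\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Here we do not rescale $\Omega$. Take $T=[0,\pi/2]$ and $\alpha=1/200$.

\paragraph{A line spectrum.}
The line model of strength $\lambda$ has one observation $z_\nu=\sqrt{\lambda\rho_\nu}\,e^{\ii(\phi_0-\nu\tau_0)}+w_\nu$ at each of finitely many frequencies $\nu$. We use $\nu=\pm1$ with $\rho_\nu=S$, and $\nu=M^j\pm1$ for $1\le j\le n$ with $\rho_\nu=n^{-2/3}$. Fix $S$ so large that, at strength one, $\frac12\arg(z_{-1}\overline{z_1})$ is within $\alpha/2$ of $\tau_0$ with probability at least $0.9$. The argument is taken in $(-\pi/2,3\pi/2]$.

Now consider the filter at strength $K$, with $g_0=0$. Put $\epsilon=Kn^{-2/3}$ and
\[
f_j(t)=\big|z_{M^j+1}e^{\ii t}+z_{M^j-1}e^{-\ii t}\big|,\qquad f=\sum_{j=1}^nf_j.
\]
The lines $\pm1$ contribute at most $U=2\sqrt{KS}(|z_1|+|z_{-1}|)$ to $|\ell|$. Thus $\max_{t\le\alpha}\ell\le2\sqrt\epsilon\max_{[0,\alpha]}f+U$.

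By successive adjustments of size at most $2\pi M^{-j}$, we can find $t\in T$ within $O(1/M)$ of $\pi/2$ for which all the angles $M^jt$ are within $O(1/M)$ of prescribed values. The law of the observations does not depend on $M$, and for fixed values of them we get
\[
\liminf_{M\to\infty}\max_{t\ge\alpha}\ell\ge2\sqrt\epsilon f(\pi/2)-U.
\]

The variable $f_j(t)$ is distributed as $|2\sqrt\epsilon\cos t+\sqrt2w|$. Its mean is a smooth even function of $2\sqrt\epsilon\cos t$, so $|\frac d{dt}\E f_j(t)|\le C\epsilon$. Moreover, $f_j(0)$ and $f_j(\pi/2)$ are independent, and $n\epsilon=o(\sqrt n)$. By the central limit theorem, $(f(\pi/2)-f(0))/\sqrt n$ converges in law to $N(0,4-\pi)$. So $f(\pi/2)-f(0)>0.2\sqrt n$ with probability greater than $0.4$ for large $n$.

On the other hand, $\E f_j'(t)^2\le4(1+\epsilon)$, so
\[
\E\max_{[0,\alpha]}|f-f(0)|\le\int_0^\alpha\E|f'|\le\alpha\big(2\sqrt{n(1+\epsilon)}+Cn\epsilon\big)=(0.01+o(1))\sqrt n.
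\]
This maximum exceeds $0.1\sqrt n$ with probability at most $0.1+o(1)$. Finally, $\sqrt{\epsilon n}\to\infty$ while the law of $U$ is fixed. Choosing $n$ large and then $M$ large, we obtain
\begin{equation}\label{eq:bad}
P\Big\{\max_{t\ge\alpha}\ell>\max_{t\le\alpha}\ell\Big\}>\tfrac14.
\end{equation}

\paragraph{Random frequencies.}
Fix a symmetric interval $\Omega$ containing all the lines in its interior. For large $m$, let $\rho$ equal $\rho_\nu|\Omega|/\sqrt m$ on the interval of length $m^{-1/2}$ centered at each $\nu$, and zero elsewhere. Take $\lambda m$ samples, with $\lambda\in\{1,K\}$.

The total SNR of the samples near $\nu$ converges in probability to $\lambda\rho_\nu$. Replacing their frequencies by $\nu$ changes the signal part of $\ell$ by $O(m^{-1/2})$ in expected supremum norm. The same holds for the noise part, by integrating its derivative in $t$. Hence $\ell$ converges in law, in $C(\Phi\times T)$, to its counterpart in the line model. Likewise, the sums $\sum a_kz_k$ over the samples near $\pm1$ converge in law to $\sqrt{\lambda S}z_{\pm1}$, uniformly in $g_0$.

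For large $m$, the two-line estimator applied to these sums gives $m_*(1/8)\le m$. The event in \eqref{eq:bad} is open in $C(\Phi\times T)$, so $p_{\MF}(Km)>1/8$ for large $m$. Therefore $m_{\MF}(1/8)>Km\ge K\,m_*(1/8)$. \qed

\end{document}
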